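\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\title{Fredholm transformation as an exponential and rapid stabilization for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gagnon, Hayat, Xiang and Zhang on the rapid stabilization of the periodic heat equation by two scalar controls. Their backstepping transformation with decay rate $\lambda$ turns out to be $e^{\lambda G}$, where $G$ is an explicit bounded operator independent of $\lambda$. Its invertibility is then automatic, and the proof reduces to one matrix estimate and one commutator identity. The argument covers the full range of Sobolev spaces of the original result, and it needs no non-resonance condition on $\lambda$.
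\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T=\R/2\pi\Z$. This paper concerns the control system
\begin{equation}\label{eq:open}
\partial_t y-\Delta y=v_1(t)\phi_1+v_2(t)\phi_2\quad\text{in }(0,+\infty)\times\T,
\end{equation}
where the profiles $\phi_1,\phi_2$ are fixed real distributions and only the real amplitudes $v_1,v_2$ can be chosen. Gagnon, Hayat, Xiang and Zhang \cite{GHXZ} proved that feedback laws $v_k=K_k(y)$ can impose any prescribed exponential decay rate on \eqref{eq:open}. Our purpose is to give a simpler proof of their theorem.

\subsection{Main result}

As in \cite{GHXZ}, a functional is called bounded on $H^{s+}$ if it is bounded on $H^{s+\varepsilon}(\T)$ for every $\varepsilon>0$, and $H^{s-}$ is the intersection of the spaces $H^{s-\varepsilon}(\T)$. The statement to be proved is \cite[Theorem 1.1]{GHXZ}, where $m\geq0$. The sign of $m$ will play no role.

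\begin{thm}\label{thm:main}
Let $m\in\R$, and let
\[
\phi_1=\sum_{n\geq1}a_n^1\sin(nx),\qquad \phi_2=\sum_{n\geq0}a_n^2\cos(nx)
\]
be elements of $H^{m-1/2-}$ such that, for some $c_1,c_2>0$,
\begin{equation}\label{eq:hyp}
a_0^2\neq0,\qquad c_1n^{-m}\leq|a_n^k|\leq c_2n^{-m}\quad(k\in\{1,2\},\ n\geq1).
\end{equation}
For every $\lambda>0$ there are linear functionals $K_1,K_2$, bounded on $H^{m+1/2+}$, with the following property. For every $r\in(-1/2,1/2)$ and every $y_0\in H^{m+r}$, the problem
\begin{equation}\label{eq:closed}
\partial_ty-\Delta y=K_1(y)\phi_1+K_2(y)\phi_2,\qquad y(0)=y_0,
\end{equation}
has exactly one solution in
\begin{equation}\label{eq:class}
C^0([0,+\infty);H^{m+r})\cap L^2_{loc}((0,+\infty);H^{m+r+1})\cap H^1_{loc}((0,+\infty);H^{m+r-1}).
\end{equation}
This solution satisfies
\begin{equation}\label{eq:decay}
\|y(t)\|_{H^{m+r}}\leq C_r(\lambda,m)\,e^{-\lambda t}\|y_0\|_{H^{m+r}}\qquad(t\geq0),
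\end{equation}
with $C_r(\lambda,m)$ independent of $y_0$.
\end{thm}

\begin{remark}
One pair $(K_1,K_2)$ serves for all $r$. We prove uniqueness with ``loc'' referring to compact subsets of $(0,+\infty)$, and existence with ``loc'' removed. Both readings of \eqref{eq:class} near $t=0$ are therefore covered.
\end{remark}

\subsection{Related results: backstepping and modal decomposition}

For a system $\dot x=Ax+Bv$, the backstepping method looks for a feedback $K$ and an isomorphism $T$ such that
\begin{equation}\label{eq:backstepping}
T(A+BK)=(A-\lambda\Id)T,\qquad TB=B.
\end{equation}
Then $z=Tx$ solves the damped equation $\dot z=(A-\lambda\Id)z$. The method was developed with Volterra transformations (see \cite{KS}). The Fredholm version relevant here comes from Coron and L\"u \cite{CL} and from Coron, Gagnon and Morancey \cite{CGM}.

In \cite{GHXZ}, the equations \eqref{eq:backstepping} are solved for $\lambda$ outside the resonant set $\mathcal N=\{i^2-j^2: i,j\in\N\}$. A family of resolvent vectors is shown to be a Riesz basis, and $K$ is obtained by expanding $B$ in this basis. Smoothing estimates then give the regularity of $K$, and $T$ is inverted by means of the Fredholm alternative and analytic perturbation theory. Well-posedness is proved separately, by a fixed point argument. This scheme was refined and extended to large classes of operators in \cite{WW,HL}. More recently, Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ} removed the Riesz basis and compactness arguments. For non-resonant $\lambda$, they invert an infinite Cauchy matrix explicitly and estimate the infinite products that appear in its inverse. Their work is the closest to ours.

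If one wants stabilization alone, without \eqref{eq:backstepping}, there is also the classical modal decomposition \cite{Tri,Rus,CT}. One checks the Kalman condition for the slow modes, applies the finite-dimensional pole-shifting theorem to them, and estimates the fast modes, which are forced by the control. Boulard and Hayat \cite{BH} combine such a decomposition with feedback equivalence, and treat general parabolic systems under assumptions much weaker than \eqref{eq:hyp}.

\subsection{Contributions}

The backstepping constructions above fix $\lambda$, and their main difficulty is to invert an operator. We solve \eqref{eq:backstepping} only to first order at $\lambda=0$. Substituting $T=\Id+\lambda G+\cdots$ and $K=-\lambda L+\cdots$ gives
\begin{equation}\label{eq:infinitesimal}
GA-AG=BL-\Id,\qquad GB=0.
\end{equation}
In an eigenbasis of $A$, these equations are solved by inspection. The diagonal entries of the first one determine $L$, its other entries determine $G$ off the diagonal, and $GB=0$ determines the diagonal of $G$. A single differentiation then shows that
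\begin{equation}\label{eq:TK}
T=e^{\lambda G},\qquad K=-\int_0^\lambda Le^{\tau G}\,d\tau
\end{equation}
solve \eqref{eq:backstepping} for every $\lambda$. The inverse of $T$ is $e^{-\lambda G}$, and the only estimate needed in the construction is the boundedness of $G$.

Riesz bases, Fredholm theory, Cauchy matrices and resonances thus disappear from the proof. In contrast with modal decomposition, there is no splitting of frequencies, no controllability criterion, no appeal to the pole-shifting theorem and no forced equation to estimate. The conclusion is also stronger, since the whole closed-loop system is conjugate to the damped heat equation. This gives existence, uniqueness and decay together.

The algebra in \eqref{eq:infinitesimal} is classical in another field. The entries $1/(\xi_p-\xi_n)$ are those of Moser's Lax matrix for the Calogero--Moser system \cite{Mos}, and the condition that a commutator plus the identity has rank one is that of Kazhdan, Kostant and Sternberg \cite{KKS}. For finitely many modes, $G$ is the transpose of the matrix by which Calogero represents differentiation of polynomials \cite{Cal}, which explains why its exponential translates the spectrum. We have not found this structure used for backstepping before. No result from these works is needed below.

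\subsection{Structure of the paper}

Section \ref{sec:setting} rewrites the problem in sequence spaces and states the key proposition, which is proved in Section \ref{sec:building}. Theorem \ref{thm:main} is deduced in Section \ref{sec:stab}. Section \ref{sec:conclusion} contains complements that the proof does not use.

\section{Functional setting}\label{sec:setting}

\subsection{Function spaces}

Put $\jb n=\max(1,n)$. For $\I=\N$ or $\I=\N^*$ and $s\in\R$, let $h^s=h^s(\I)$ be the Hilbert space of real sequences with
\[
\|x\|_s^2:=\sum_{n\in\I}\jb n^{2s}x_n^2<+\infty.
\]
The canonical vectors $e_n$ span a dense subspace of every $h^s$. Define
\[
(Ax)_n:=-n^2x_n,\qquad B:=(1,1,1,\dots),\qquad Lx:=\sum_{n\in\I}x_n.
\]
The operator $A:h^{s+1}\to h^{s-1}$ is bounded for every $s$, and $B\in h^s$ for $s<-1/2$. By the Cauchy--Schwarz inequality, $L$ is bounded on $h^s$ for $s>1/2$.

\subsection{From two controls to one}

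Let $f_n^1=\sin(nx)$ for $n\in\I_1:=\N^*$, and $f_n^2=\cos(nx)$ for $n\in\I_2:=\N$. On $H^s(\T)$ we use the norm
\[
\Big\|\sum_{k,n}y_n^kf_n^k\Big\|_{H^s}^2=\sum_{k,n}\jb n^{2s}(y_n^k)^2.
\]
After adjusting $c_1$ and $c_2$, assumption \eqref{eq:hyp} says that $c_1\leq\jb n^m|a_n^k|\leq c_2$ for all $n\in\I_k$. Hence the formula
\begin{equation}\label{eq:coordinates}
y=\sum_{k=1}^2\sum_{n\in\I_k}x_n^k\,a_n^kf_n^k
\end{equation}
defines, for every $s$, an isomorphism $y\mapsto(x^1,x^2)$ from $H^{m+s}$ onto $h^s(\I_1)\times h^s(\I_2)$. In these coordinates $\Delta$ acts as $A$ on each factor, $\phi_1$ is $(B,0)$, and $\phi_2$ is $(0,B)$.

We let $K_k(y)$ depend on $x^k$ only. Then \eqref{eq:closed} splits into two independent problems of the form
\begin{equation}\label{eq:seq}
\dot x=(A+BK)x,\qquad x(0)\in h^r\text{ given},
\end{equation}
one with $\I=\N^*$ and one with $\I=\N$. From now on $\I$ is either of these sets, and all indices run over $\I$.

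\begin{prop}\label{prop:key}
For every $\lambda>0$ there are a linear map $T$ and a linear functional $K$ such that:
\begin{itemize}
\item[(i)] $T$ is an isomorphism of $h^s$ for every $|s|<3/2$, and $TB=B$;
\item[(ii)] $K$ is bounded on $h^s$ for every $s>1/2$;
\item[(iii)] for every $|r|<1/2$, as bounded operators from $h^{r+1}$ to $h^{r-1}$,
\[
T(A+BK)=(A-\lambda\Id)T.
\]
\end{itemize}
\end{prop}

\section{Building the transformation from its generator}\label{sec:building}

\subsection{The generator}

Define
\begin{equation}\label{eq:G}
(Gx)_p:=\sum_{n\neq p}\frac{x_n-x_p}{p^2-n^2}.
\end{equation}

\begin{lem}\label{lem:bounded}
Let $|s|<3/2$. The series \eqref{eq:G} converges absolutely for $x\in h^s$, and $G$ is bounded on $h^s$.
\end{lem}

\begin{proof}
The terms containing $x_p$ define a diagonal operator. It is bounded on $h^s$ because
\[
\sum_{n\neq p}\frac1{|p^2-n^2|}\leq\sum_{n\neq p}\frac1{(p-n)^2}\leq\frac{\pi^2}3.
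\]
In the orthonormal basis $(\jb n^{-s}e_n)$ of $h^s$, the other terms are given by the matrix
\[
M_{pn}=\frac{(\jb p/\jb n)^s}{p^2-n^2}\quad(p\neq n),\qquad M_{nn}=0.
\]
Set $\sigma=\max(1,|s|)<3/2$. If $p=n+j$ with $j\geq1$, then $p^2-n^2\geq jp$ and $1\leq p/\jb n\leq2j$. Therefore
\[
\max(|M_{pn}|,|M_{np}|)\leq\frac{(p/\jb n)^\sigma}{jp}
=\frac{(p/\jb n)^{\sigma-1}}{j\jb n}\leq\frac{2}{j^{2-\sigma}\jb n}.
\]
Since $2-\sigma>1/2$, the right-hand side is square summable in $(n,j)$. So $\sum_{p,n}M_{pn}^2<+\infty$, and both claims follow from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:commutator}
We have $GB=0$. Moreover, for $|r|<1/2$,
\begin{equation}\label{eq:commutator}
GA-AG=BL-\Id\quad\text{as operators from $h^{r+1}$ to $h^{r-1}$.}
\end{equation}
\end{lem}

\begin{proof}
Every term of \eqref{eq:G} vanishes when $x$ is constant, so $GB=0$. Since $r+1\in(1/2,3/2)$ and $r-1\in(-3/2,-1/2)$, the four terms of \eqref{eq:commutator} are bounded from $h^{r+1}$ to $h^{r-1}$. It is thus enough to test the identity on each $e_n$, and
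\[
\big((GA-AG)e_n\big)_p=(p^2-n^2)(Ge_n)_p=1-\delta_{pn}=(BLe_n-e_n)_p.\qedhere
\]
\end{proof}

\subsection{The operator equality}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $|s|<3/2$. By Lemma \ref{lem:bounded}, the series $e^{\tau G}=\sum_{j\geq0}\tau^jG^j/j!$ defines a group of isomorphisms of $h^s$, smooth in $\tau$ for the operator norm. These groups agree for different values of $s$, because $G$ is always given by \eqref{eq:G}. Also $e^{\tau G}B=B$, because $GB=0$.

Define $T$ and $K$ by \eqref{eq:TK}. Then (i) holds. The functional $K$ is bounded on $h^s$ for $1/2<s<3/2$, since $L$ is, and by restriction for all larger $s$. This is (ii).

Let $|r|<1/2$. We differentiate $e^{-\tau G}Ae^{\tau G}$ in the space of bounded operators from $h^{r+1}$ to $h^{r-1}$. By \eqref{eq:commutator} and $e^{-\tau G}B=B$,
\[
\frac{d}{d\tau}\big(e^{-\tau G}Ae^{\tau G}\big)
=e^{-\tau G}(AG-GA)e^{\tau G}
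=e^{-\tau G}(\Id-BL)e^{\tau G}
=\Id-BLe^{\tau G}.
\]
Integrating over $[0,\lambda]$ gives $T^{-1}AT-A=\lambda\Id+BK$, which is (iii).
\end{proof}

\section{Well-posedness and exponential stabilization}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(T,K)$ from Proposition \ref{prop:key}, and let $|r|<1/2$. The map $T$ is an isomorphism of $h^{r-1}$, $h^r$ and $h^{r+1}$. Hence $x\mapsto z=Tx$ is a bijection of
\[
X^r:=C^0([0,+\infty);h^r)\cap L^2_{loc}((0,+\infty);h^{r+1})\cap H^1_{loc}((0,+\infty);h^{r-1})
\]
onto itself, and the same holds with ``loc'' removed. By (iii), a function $x\in X^r$ solves \eqref{eq:seq} if and only if
\begin{equation}\label{eq:target}
\dot z=(A-\lambda\Id)z,\qquad z(0)=Tx(0).
\end{equation}
Each coordinate of \eqref{eq:target} is a scalar differential equation, so the only possible solution in $X^r$ is
\[
z_n(t)=e^{-(n^2+\lambda)t}z_n(0).
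\]
This function belongs to $C^0([0,+\infty);h^r)$ by dominated convergence, and
\begin{equation}\label{eq:smoothing}
\int_0^{+\infty}\|z(t)\|_{r+1}^2\,dt=\sum_n\frac{\jb n^2}{2(n^2+\lambda)}\,\jb n^{2r}z_n(0)^2<+\infty.
\end{equation}
It follows that $\dot z=(A-\lambda\Id)z\in L^2((0,+\infty);h^{r-1})$. Thus \eqref{eq:seq} has exactly one solution in $X^r$.

Write $\|G\|_r$ for the norm of $G$ on $h^r$. Since $\|z(t)\|_r\leq e^{-\lambda t}\|z(0)\|_r$ and $T^{\pm1}=e^{\pm\lambda G}$,
\[
\|x(t)\|_r\leq e^{2\lambda\|G\|_r}e^{-\lambda t}\|x(0)\|_r.
\]
We apply this with $\I=\I_k$ for $k=1,2$, set $K_k(y):=Kx^k$, and return to $y$ through \eqref{eq:coordinates}. By (ii), $K_k$ is bounded on $H^{m+1/2+}$, and it does not depend on $r$. Problem \eqref{eq:closed} has exactly one solution in \eqref{eq:class}, and \eqref{eq:decay} holds with
\begin{equation}\label{eq:cost}
C_r(\lambda,m)=\frac{c_2}{c_1}\,e^{2\gamma_r\lambda},
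\end{equation}
where $\gamma_r$ is the larger of the two values of $\|G\|_r$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Comparison with the original transformation}

The pair \eqref{eq:TK} is the only solution of \eqref{eq:backstepping}. For $\lambda\notin\mathcal N$ it is therefore the pair of \cite{GHXZ}, written in the coordinates \eqref{eq:coordinates}. The next proposition proves this uniqueness and recovers the remaining assertions of \cite[Proposition 3.4]{GHXZ}. The number $\kappa_n:=Ke_n$ is denoted there by $a_n^kK_n^k$.

\begin{prop}
Let $\lambda>0$, and let $(T,K)$ be given by \eqref{eq:TK}.
\begin{itemize}
\item[(1)] Let $T'$ be bounded on $h^1$ and on $h^{-1}$, and let $K'$ be bounded on $h^1$. If $(T',K')$ satisfies \eqref{eq:backstepping}, then $(T',K')=(T,K)$.
\item[(2)] The sequence $(\kappa_n+\lambda)$ belongs to $h^r$ for every $r<1/2$.
\item[(3)] If $\lambda\notin\mathcal N$, then $|\kappa_n|$ lies between two positive constants, and
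\[
Te_n=-\kappa_n\sum_p\frac{e_p}{p^2+\lambda-n^2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
(1) The operator $S=T^{-1}T'$ satisfies $SB=B$ and $S(A+BK')=(A+BK)S$. Hence $SA-AS=B(KS-K')$. The diagonal entries of the left-hand side vanish, so $KS=K'$ and $SA=AS$. As the eigenvalues of $A$ are simple, $S$ is diagonal, and $SB=B$ forces $S=\Id$.

(2) Applying \eqref{eq:backstepping} to $e_n$ gives
\begin{equation}\label{eq:kernel}
(p^2+\lambda-n^2)(Te_n)_p=-\kappa_n.
\end{equation}
Take $p=n$ and use $T-\Id=\int_0^\lambda e^{\tau G}G\,d\tau$. This yields
\[
|\kappa_n+\lambda|\leq\lambda\|(T-\Id)e_n\|_0\leq C_\lambda\|Ge_n\|_0\leq2C_\lambda\sum_{p\neq n}\frac1{|p^2-n^2|}.
\]
For $0<\theta<1$ we have $|p^2-n^2|\geq\jb n^\theta|p-n|^{2-\theta}$, so $\kappa_n+\lambda=O(\jb n^{-\theta})$. It suffices to choose $\theta>r+1/2$.

(3) The formula follows from \eqref{eq:kernel}. Since $T$ is injective, it shows that no $\kappa_n$ vanishes. Finally $\kappa_n\to-\lambda$ by (2).
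\end{proof}

\begin{remark}
The local stabilization of the viscous Burgers equation in \cite{GHXZ} uses $(T,K)$ only through the properties listed in Proposition \ref{prop:key}. Section \ref{sec:building} can therefore replace \cite[Section 4]{GHXZ} in that argument as well.
\end{remark}

\subsection{On the constant \texorpdfstring{$C_r(\lambda,m)$}{Cr}}

It is suggested in \cite[Section 7.1]{GHXZ} that the cost of this feedback blows up as $\lambda$ approaches $\mathcal N$. By \eqref{eq:cost}, it remains bounded. Indeed, $T$ and $K$ are entire functions of $\lambda$, and \eqref{eq:kernel} shows that $\kappa_n$ vanishes whenever a denominator $p^2+\lambda-n^2$ does. For large $\lambda$, the bound \eqref{eq:cost} is weaker than the bound $Ce^{c\sqrt\lambda}$ obtained in \cite{GHMXZ} for selected non-resonant values. We do not recover that finer estimate here.

\subsection{Stabilization with finitely many modes}

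If the target equation \eqref{eq:target} is not wanted, modal decomposition can also be shortened, so that neither the pole-shifting theorem nor an estimate of forced modes is needed. The idea is to prescribe closed-loop eigenvectors, as in Moore's eigenstructure assignment \cite{Moo}, directly in the infinite-dimensional space. The matrix that appears is a finite Cauchy matrix, as in \cite[Section 2]{GHMXZ}. The following proof does not use Section \ref{sec:building}.

\begin{proof}[Second proof of Theorem \ref{thm:main}]
It suffices to treat \eqref{eq:seq}. Let $J=\{n\in\I: n^2\leq\lambda+1\}$. Choose distinct numbers $\mu_j\geq\lambda$, $j\in J$, none of which is the square of an integer. The sequences $q_j:=\big(1/(n^2-\mu_j)\big)_{n\in\I}$ belong to $h^s$ for all $s<3/2$, and
\begin{equation}\label{eq:q}
Aq_j+B=-\mu_jq_j.
\end{equation}
Unless all the $b_j$ vanish, the rational function $\xi\mapsto\sum_{j\in J}b_j/(\xi-\mu_j)$ has fewer than $|J|$ zeros. So the matrix $\big(1/(n^2-\mu_j)\big)_{n,j\in J}$ is invertible, and every $x\in h^r$ can be written uniquely as
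\[
x=\sum_{j\in J}b_jq_j+w,\qquad w_n=0\ \text{ for }n\in J.
\]
The $b_j$ are linear functions of $(x_n)_{n\in J}$, so $\sum_j|b_j|+\|w\|_r\leq C\|x\|_r$. Define $Kx:=\sum_jb_j$, which is bounded on every $h^s$.

Decompose $x(0)$ in this way. By \eqref{eq:q},
\[
x(t)=\sum_{j\in J}b_je^{-\mu_jt}q_j+\sum_{n\notin J}e^{-n^2t}w_ne_n
\]
solves \eqref{eq:seq}, and $\|x(t)\|_r\leq Ce^{-\lambda t}\|x(0)\|_r$. The first sum lies in $X^r$ because $q_j\in h^{r+1}$. The second does by the computation \eqref{eq:smoothing}, with $n^2$ in place of $n^2+\lambda$.

Finally, let $x\in X^r$ be a solution with $x(0)=0$. Its coordinates indexed by $J$ solve a closed linear system of ordinary differential equations, so they vanish. Then $Kx=0$, and the other coordinates vanish too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} V. Boulard and A. Hayat.
F-equivalence for parabolic systems and applications to the stabilization of nonlinear PDE.
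arXiv:2508.21605, 2025.

\bibitem{Cal} F. Calogero.
\emph{Classical Many-Body Problems Amenable to Exact Treatments}.
Springer, 2001.

\bibitem{CGM} J.-M. Coron, L. Gagnon and M. Morancey.
Rapid stabilization of a linearized bilinear 1-D Schr\"odinger equation.
\emph{J. Math. Pures Appl.}, 115:24--73, 2018.

\bibitem{CL} J.-M. Coron and Q. L\"u.
Local rapid stabilization for a Korteweg--de Vries equation with a Neumann boundary control on the right.
\emph{J. Math. Pures Appl.}, 102:1080--1120, 2014.

\bibitem{CT} J.-M. Coron and E. Tr\'elat.
Global steady-state controllability of one-dimensional semilinear heat equations.
\emph{SIAM J. Control Optim.}, 43:549--569, 2004.

\bibitem{GHMXZ} L. Gagnon, A. Hayat, S. Marx, S. Xiang and C. Zhang.
Quantitative Fredholm backstepping and rapid stabilization.
arXiv:2605.17941, 2026.

\bibitem{WW} L. Gagnon, A. Hayat, S. Xiang and C. Zhang.
Fredholm backstepping for critical operators and application to rapid stabilization for the linearized water waves.
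arXiv preprint, 2022.

\bibitem{GHXZ} L. Gagnon, A. Hayat, S. Xiang and C. Zhang.
Fredholm transformation on Laplacian and rapid stabilization for the heat equation.
\emph{J. Funct. Anal.}, 283(12):109664, 2022. Numbering refers to the arXiv version.

\bibitem{HL} A. Hayat and E. Loko.
Rapid stabilization of general linear systems with $F$-equivalence.
arXiv:2603.04031, 2026.

\bibitem{KKS} D. Kazhdan, B. Kostant and S. Sternberg.
Hamiltonian group actions and dynamical systems of Calogero type.
\emph{Comm. Pure Appl. Math.}, 31:481--507, 1978.

\bibitem{KS} M. Krstic and A. Smyshlyaev.
\emph{Boundary Control of PDEs: A Course on Backstepping Designs}.
SIAM, 2008.

\bibitem{Moo} B. C. Moore.
On the flexibility offered by state feedback in multivariable systems beyond closed loop eigenvalue assignment.
\emph{IEEE Trans. Automat. Control}, 21:689--692, 1976.

\bibitem{Mos} J. Moser.
Three integrable Hamiltonian systems connected with isospectral deformations.
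\emph{Adv. Math.}, 16:197--220, 1975.

\bibitem{Rus} D. L. Russell.
Controllability and stabilizability theory for linear partial differential equations: recent progress and open questions.
\emph{SIAM Rev.}, 20:639--739, 1978.

\bibitem{Tri} R. Triggiani.
On the stabilizability problem in Banach space.
\emph{J. Math. Anal. Appl.}, 52:383--403, 1975.

\end{thebibliography}

\end{document}
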